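# Resolvents, foldings and holomorphic maps to configuration spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every holomorphic map from the space of quartics with distinct roots to a configuration space of the plane is, up to affine equivalence, the identity or a map that factors through the resolvent cubic. This settles the remaining case of a conjecture of Farb. We then classify holomorphic maps to configuration spaces from the regular orbit spaces of all finite irreducible simply laced Coxeter groups of rank at least four. The proofs average linking numbers along factorizations of radicals of central elements.

## 1. Introduction and main results

Let $\mathrm{Conf}_n$ be the space of $n$-element subsets of $\mathbb C$, or equivalently of monic polynomials of degree $n$ with distinct roots. Two holomorphic maps $f,f':Y\to\mathrm{Conf}_m$ are *affine equivalent* if $f'=\varphi f+\chi$ for holomorphic $\varphi:Y\to\mathbb C^\times$ and $\chi:Y\to\mathbb C$. A map is *isotrivial* if all its values are affine images of one another. Our starting point is the following

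**Problem 1.** Classify holomorphic maps $\mathrm{Conf}_n\to\mathrm{Conf}_m$ up to affine equivalence.

The classical example is the resolvent cubic
$$R:\{p_1,p_2,p_3,p_4\}\mapsto\{p_1p_2+p_3p_4,\ p_1p_3+p_2p_4,\ p_1p_4+p_2p_3\}.$$
Farb [Far] conjectured that for $n\ge4$ it is the only source of examples. That is, a non-isotrivial map should be affine equivalent to the identity or, if $n=4$, to a map factoring through $R$.

For $n\ge5$ this was proved by Lin [Lin] when $m\le n$, and by Chen and Salter [CS], using [CKM], when $m\le2n$. De Pool, Huxford, Minahan and Schillewaert [DHMS] recently proved it for $n\ge5$ and all $m$, by classifying homomorphisms of braid groups with irreducible image. For $n=4$, Huxford and Schillewaert [HS] treated $m\in\{3,4\}$. We settle the case $n=4$ for all $m$.

**Theorem 1.1.** *Every holomorphic map $\mathrm{Conf}_4\to\mathrm{Conf}_m$, $m\ge3$, is affine equivalent either to the identity of $\mathrm{Conf}_4$ or to $g\circ R$ for a holomorphic map $g:\mathrm{Conf}_3\to\mathrm{Conf}_m$.*

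On fundamental groups, $R$ induces the folding $\mathrm{Br}(A_3)\to\mathrm{Br}(A_2)$ in the sense of [BGL, §4.1]. This suggests replacing the domain by the space $\mathrm{Reg}(M)$ of regular orbits of a finite Coxeter group of type $M$. We identify $\mathrm{Reg}(A_n)$ with the set of configurations in $\mathrm{Conf}_{n+1}$ with sum zero. The folding $\mathrm{Br}(D_n)\to\mathrm{Br}(A_{n-1})$ is induced by
$$Q:\mathrm{Reg}(D_n)\to\mathrm{Conf}_n,\qquad (p_1,\dots,p_n)\mapsto\{p_1^2,\dots,p_n^2\}.$$

**Theorem 1.2.** *Let $M$ be irreducible and simply laced, of finite type and of rank $n\ge4$. Let $f:\mathrm{Reg}(M)\to\mathrm{Conf}_m$ be holomorphic and not isotrivial.*

(a) *If $M=A_n$, then $f$ is affine equivalent to the inclusion into $\mathrm{Conf}_{n+1}$.*

(b) *If $M=D_n$, then, up to a diagram automorphism, $f$ is affine equivalent to $Q$ or, when $n=4$, to a map $g\circ R\circ Q$.*

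(c) *$M$ is not $E_6$, $E_7$ or $E_8$.*

Part (a) is due to [DHMS]; it is included because our argument treats all types at once.

**Corollary 1.3.** *Farb's conjecture holds for all $n\ge4$.*

The method has a parallel in the work of Berenstein, Greenstein and Li. They construct homomorphisms of Artin monoids from factorizations of radicals of central elements, and simplify them by removing decorations [BGL, §§3.1–3.2]. We use similar devices as obstructions. After a central decoration is removed, each factorization gives a linear relation among non-negative linking numbers. These relations restrict how the points of $f(p)$ can collide, and leave only a case of equality in the Schwarz lemma.

Our blocks are the analytic counterparts of the outermost reducing curves used in [CKM, DHMS], and the language of clusters follows [DDMM]. Picard's theorems are a standard tool for Problem 1 (see [Lin, CS]). We do not classify maps from $\mathrm{Conf}_3$, or homomorphisms that are not induced by holomorphic maps.

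## 2. Preliminaries

### 2.1. Artin groups and local elements

Throughout, $M$ is an irreducible simply laced Coxeter matrix of finite type over $I$, with $|I|\ge2$ and Coxeter number $h$. Its Coxeter group $W$ acts on a complex vector space $V$, with simple roots $e_s$. Let $\mathfrak d$ be the product of all roots. Then $\mathrm{Reg}(M)$ is the complement of $\{\mathfrak d=0\}$ in the affine space $V/W$. Its fundamental group is the Artin group $\mathrm{Br}(M)=\langle T_s:s\in I\rangle$ [Bri]. The winding number of $\mathfrak d$ is the abelianization map $\ell$, where $\ell(T_s)=1$.

For connected $J\subset I$, the generators of the parabolic subgroup $\mathrm{Br}_J$ are conjugate in $\mathrm{Br}_J$, and $Z_J:=T_{w_\circ^J}^2$ is central in it. The element $Z:=Z_I$ is represented by an orbit of the unit circle acting by scalars, and $\ell(Z)=|I|h$.

Call $g\in\mathrm{Br}(M)$ *local* if it is conjugate to the image of a small positive circle under a meromorphic germ $(\mathbb C^\times,0)\to\mathrm{Reg}(M)$. For integers $\alpha,\beta,\gamma\ge0$, the elements
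$$T_s^\alpha T_{s'}^\beta Z^\gamma\quad(m_{ss'}=2),\qquad T_s^\alpha Z_J^\beta\quad(s\in J)$$
are local. They are given by the germs
$$\varepsilon^\gamma(v_0+\eta\varepsilon^{\alpha/2}e_s+\eta\varepsilon^{\beta/2}e_{s'}),\qquad v_1+\eta\varepsilon^\beta(v_2+\eta\varepsilon^{\alpha/2}e_s).$$
Here $\eta>0$ is small, and $v_0,v_1,v_2$ lie in the closed fundamental chamber and have stabilizers $W_{\{s,s'\}}$, $W_J$ and $W_{\{s\}}$.

### 2.2. Linking numbers

Let $f:\mathrm{Reg}(M)\to\mathrm{Conf}_m$ be holomorphic, $m\ge2$, and let $\Omega$ be its value at the base point. The group $\mathrm{Br}(M)$ acts on $\Omega$ by monodromy. On a connected finite cover $X$ of $\mathrm{Reg}(M)$, the points of $f$ become holomorphic functions $y_i$, $i\in\Omega$. For distinct $i,j,l$, the *ratio* $(y_l-y_i)/(y_j-y_i)$ omits $0$, $1$ and $\infty$.

**Lemma 2.1.** *The map $f$ is affine equivalent to an algebraic morphism with the same monodromy and with $\sum y_i=0$.*

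*Proof.* Subtract the centroid. We have $\prod_{i\ne j}(y_i-y_j)=\mathfrak d^Ne^u$ with $N\in\mathbb Z$ and $u$ holomorphic. Multiplying $f$ by $e^{-u/(m(m-1))}$, we may assume $u=0$.

On the preimage in $X$ of a line in $V/W$, all ratios are meromorphic at the punctures by Picard's theorem. Since the product of the differences is meromorphic there, so is each difference, and hence each $y_i$. The coefficients of $\prod(y-y_i)$ are thus holomorphic, and rational on every line. By Hurwitz's theorem on separately rational functions, they are rational. ∎

From now on we assume that $f$ is such a morphism. A *pair* is an ordered pair of distinct elements of $\Omega$. If $g^N$ acts trivially on $\Omega$, let $\mathrm{lk}_{ij}(g)$ be the winding number of $y_i-y_j$ along $g^N$, divided by $N$. We regard $\mathrm{lk}(g)$ as a symmetric function on pairs. It is additive on commuting elements, and $\mathrm{lk}_{xi,xj}(xgx^{-1})=\mathrm{lk}_{ij}(g)$.

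The number $\theta=\min\mathrm{lk}(T_s)$ does not depend on $s$. Set
$$\lambda(g)=\mathrm{lk}(g)-\theta\ell(g),$$
so that $\min\lambda(T_s)=0$. If $\theta\in\mathbb Z$, passing from $\mathrm{lk}$ to $\lambda$ amounts to multiplying $f$ by $\mathfrak d^{-\theta}$. This removes a central decoration from its monodromy.

By Picard's theorem, ratios are constant along $\mathbb C^\times$-orbits. Hence $\lambda(Z)$ is a constant, which we denote by $d$.

For a non-empty set $\Theta$ of pairs, let $\langle g\rangle_\Theta$ be the mean of $\lambda(g)$ over $\Theta$.

**Lemma 2.2.** *The map $g\mapsto\langle g\rangle_\Theta$ is a homomorphism on the stabilizer of $\Theta$. In particular, if $J$ is connected, $s\in J$, and $\Theta$ is the $\mathrm{Br}_J$-orbit of $(i,j)$, then*
$$\lambda_{ij}(Z_J)=\ell(Z_J)\,\langle T_s\rangle_\Theta\ge0.\tag{2.1}$$

*Proof.* The sum $\sum_\Theta\mathrm{lk}_{ij}(g)$ is the winding number of $\prod_\Theta(y_i-y_j)$. This product is single-valued on the cover corresponding to the stabilizer, which proves the first assertion. For (2.1), note that $\lambda(Z_J)$ is constant on $\Theta$, and that a homomorphism $\mathrm{Br}_J\to\mathbb Q$ is a multiple of $\ell$. ∎

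**Lemma 2.3.** (a) *If $\lambda(T_s)=0$, then $f$ is isotrivial and $\mathrm{Br}(M)$ acts on $\Omega$ through an abelian group.*

(b) *Let $f'$ be $Q$ or the inclusion $\mathrm{Reg}(A_n)\subset\mathrm{Conf}_{n+1}$. If $f$ and $f'$ have the same $\mathrm{Br}(M)$-set $\Omega$ and the same $\lambda(T_s)$, then they are affine equivalent.*

*Proof.* Pull back to a generic affine line in $V$. The loops at its punctures are conjugate to $T_s^2$ or $Z^{-1}$. Thus $\Omega$ and $\lambda(T_s)$ determine the divisor of each ratio on a finite cover of the line.

In (a), all ratios are therefore constant. The monodromy then acts on $\Omega$ by affine maps fixing the centroid, and these commute.

In (b), each ratio of $f$ is a constant multiple of the corresponding ratio of $f'$. The former omits $1$, while the latter takes every value in $\mathbb C\setminus\{0,1\}$, so the constant is $1$. Hence $y_i=\varphi y_i'+\chi$. The functions $\varphi,\chi$ do not depend on the labelling, so they descend to $\mathrm{Reg}(M)$. ∎

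### 2.3. Clusters

Along a germ representing a local element $g$, the $y_i$ are Puiseux series in $\varepsilon$, and $\mathrm{lk}_{ij}(g)$ is the order of $y_i-y_j$. Thus $\mathrm{lk}(g)$ is *ultrametric*: the minimum of $\mathrm{lk}_{ij}(g),\mathrm{lk}_{il}(g),\mathrm{lk}_{jl}(g)$ is attained at least twice.

**Remark 2.4.** If the germ depends holomorphically on a parameter, so do the Puiseux coefficients. The order of $y_i-y_j$ is a winding number and is therefore constant. So the leading coefficient never vanishes. Along loops in the parameter space, it has the same winding numbers as $y_i-y_j$ has for small fixed $\varepsilon$.

A *$g$-cluster* is a set $S\subsetneq\Omega$ with $|S|\ge2$ such that $\lambda_{ij}(g)>\lambda_{il}(g)$ for all distinct $i,j\in S$ and all $l\notin S$. Let $S$ be a cluster or $\Omega$, and write $\min_S$ for the minimum over pairs in $S$. The *children* of $S$ are the classes of the equivalence relation on $S$ given by $i=j$ or $\lambda_{ij}(g)>\min_S\lambda(g)$. They are clusters or singletons. The children of $\Omega$ are the *$g$-blocks*.

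**Lemma 2.5.** (a) *Let $g$ be local and $\omega=\min\mathrm{lk}(g)$. If $\omega\in\mathbb Z$, then $g$ preserves each of its blocks. If $g$ preserves two of its blocks, then $\omega\in\mathbb Z$.*

(b) *Let $g$ be $T_{s'}$ with $m_{ss'}=2$, or $Z_J$ with $s\in J$. Then a $T_s$-cluster and a $g$-cluster are nested or disjoint.*

*Proof.* (a) Write $y_i=b_i\varepsilon^\omega+\cdots$. The blocks are the level sets of $b$, and the monodromy multiplies $b$ by $e^{\pm2\pi\sqrt{-1}\,\omega}$.

(b) If the clusters $S,S'$ are neither nested nor disjoint, take $i\in S\cap S'$, $j\in S\setminus S'$ and $l\in S'\setminus S$. On this triple, $\lambda(T_sg)=\lambda(T_s)+\lambda(g)$ attains its minimum only at $\{j,l\}$. This is impossible because $T_sg$ is local. ∎

Suppose that $\lambda(T_s)\neq0$, which by (2.1) means that $d>0$. Let $k$ be the greatest size of a $T_s$-cluster, and call the $T_s$-clusters of size $k$ *large*.

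For connected $J$, the *$J$-classes* are the classes of the relation given by $i=j$ or $\lambda_{ij}(Z_J)>0$. They are the $Z_J$-blocks if $\min\lambda(Z_J)=0$; otherwise $\Omega$ is the only one. By (2.1), each $J$-class is a union of $T_s$-blocks for $s\in J$, and a union of $J'$-classes for connected $J'\subset J$.

**Lemma 2.6.** (a) *Let $K$ be a large $T_s$-cluster and $m_{ss'}=2$. Then $\lambda(T_s)$ and $\lambda(T_{s'})$ vanish on $K\times(\Omega\setminus K)$, and $T_sT_{s'}^{-1}$ preserves $K$.*

(b) *If a $Z_J$-block has more than $k$ elements, then $\min\lambda(Z_J)=0$.*

(c) *Let $S$ be a $J$-class with $|S|\ge2$. Its children with respect to $Z_J$ have fewer than $k$ elements. Hence a large $T_s$-cluster in $S$, $s\in J$, is a union of at least two children.*

*Proof.* (a) A $T_{s'}$-cluster meeting both $K$ and its complement would contain $K$ properly, which is impossible. This gives the vanishing. Choose $N\ge2$ so that $N\theta\in\mathbb Z$ and $T_{s'}^N$ acts trivially on $\Omega$. Then $K$ is a block of $T_sT_{s'}^{N-1}$, and Lemma 2.5(a) applies.

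(b) Let $s\in J$. No $T_s$-cluster meets both such a block and its complement, and the same is true for the $\mathrm{Br}_J$-translates of the block. Now use (2.1).

(c) Let $i,j$ lie in different children. By (2.1), after translating by $\mathrm{Br}_J$ we may assume that they lie in one $T_s$-cluster. By Lemma 2.5(b), that cluster contains both children. ∎

## 3. Classification in type $A_3$

### 3.1. Key result

Let $M=A_3$ and set
$$t=Z_{\{1,2\}},\qquad a=T_1T_3^{-1},\qquad r=ta^{-1},\qquad H=\langle T_1,T_3,t\rangle=\langle T_1,t,r\rangle.$$
The group $H$ centralizes $T_1$. With $\tau=T_2T_1^2T_2$, we have $t=T_1^2\tau$ and $Z=tT_3\tau T_3$. Hence $r=(T_1\tau)T_3$ is a factorization of a radical of the central element: $r^2=Z$. By Lemma 2.2,
$$\langle t\rangle_\Theta=d/2+\langle a\rangle_\Theta\quad\text{for every $H$-invariant }\Theta.\tag{3.1}$$
In particular, the mean of $\lambda(t)$ over all pairs is $d/2$.

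**Theorem 3.1.** *For $f:\mathrm{Reg}(A_3)\to\mathrm{Conf}_m$, one of the following holds.*

(R) *$\lambda(t)$ is constant and $f$ factors through $R$. In particular, $\lambda(T_1)=\lambda(T_3)$.*

(S) *$\theta\in\mathbb Z$, and $\Omega$ can be identified with $\{1,2,3,4\}$ so that $T_i$ acts as $(i,i+1)$. The function $\lambda(T_i)$ equals $1/2$ on $\{i,i+1\}$ and $0$ elsewhere, and $f$ is affine equivalent to the inclusion.*

This implies Theorem 1.1. Indeed, $\mathrm{Conf}_n\cong\mathbb C\times\mathrm{Reg}(A_{n-1})$, and by Picard's theorem ratios are constant along the factor $\mathbb C$. So a holomorphic map from $\mathrm{Conf}_n$ is affine equivalent to one pulled back from $\mathrm{Reg}(A_{n-1})$.

### 3.2. Two extremal lemmas

The first lemma is a form of the Milnor–Wood inequality [Woo].

**Lemma 3.2.** *Suppose that $\theta=0$. Let $S\subset\Omega$ be invariant under $T_1$ and $T_2$, with $\min_S\lambda(T_1)=0$ and $\delta:=\min_S\lambda(t)>0$. Then $1/\delta$ is an integer.*

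*Proof.* Forgetting the strands outside $S$ maps $\mathrm{Br}_{\{1,2\}}$ to the braid group on $S$. We use the Nielsen–Thurston action of that group on $\mathbb R$ by increasing homeomorphisms [SW, Mal]. The full twist acts as $x\mapsto x+1$, and a braid fixing an essential arc that starts on the boundary has a fixed point.

Let $g\in\{T_1,t\}$ and $\omega=\min_S\lambda(g)$. By the Puiseux expansion, the braid of some power $g^N$ is the $N\omega$-th power of the full twist times a braid supported in disjoint discs, none containing all of $S$. So $g$ has translation number $\omega$. In particular, $T_1$ and its conjugates have fixed points.

Write $\delta=p/q$ in lowest terms and choose integers with $\alpha p+\beta q=1$. The map $\sigma(x)=t^\alpha(x)+\beta$ commutes with $T_1$ and $T_2$ and has translation number $1/q$. If $g\in\mathrm{Br}_{\{1,2\}}$ has a fixed point, its fixed set is $\sigma$-invariant. Hence $g(x)\le\sigma(x)$ for all $x$.

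Now $\tau=(T_2T_1^2T_2^{-1})T_2^2$, so $\tau(x)\le\sigma(x)$ at a fixed point $x$ of $T_2$. Thus $\tau$ has translation number at most $1/q$. Iterating $\tau=tT_1^{-2}$ at a fixed point of $T_1$ shows that this number is $\delta$. Therefore $p=1$. ∎

The second is a boundary version of the Schwarz lemma.

**Lemma 3.3.** *Let $c$ be a multivalued holomorphic function on $\mathbb C\setminus\{0,1\}$ that omits $0$ and $1$. Suppose that, for some branch, $|c(x)/x|$ is bounded away from $0$ and $\infty$ on the negative real axis. Then $c(x)=x$.*

*Proof.* The hyperbolic density $\rho$ of $\mathbb C\setminus\{0,1\}$ satisfies $\rho(w)\ge\rho(-|w|)$ [LVV]. Also $u\rho(-u)\to0$ as $u\to0$ or $u\to\infty$, since $0$ and $\infty$ are cusps. Put $F(u)=\int_1^u\rho(-v)\,dv$. By the Schwarz–Pick lemma,
$$\frac{d}{du}F(|c(-u)|)\le\rho(-|c|)\,|c'|\le\rho(c)\,|c'|\le\rho(-u).$$
So $F(|c(-u)|)-F(u)$ is non-increasing on $(0,\infty)$. It tends to $0$ at both ends, so it vanishes, and all three inequalities are equalities. Thus $|c(-u)|=u$, and equality in the first shows that $\arg c(-u)$ is constant. Hence $c(x)=\kappa x$ for a constant $\kappa$, and $\kappa=1$ because $c$ omits $1$. ∎

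### 3.3. The resolvent case

Suppose that $\lambda(t)$ is constant. Then it equals $d/2$, and $\mathrm{lk}(t^2Z^{-1})=0$.

Let $R_0:\mathrm{Reg}(A_3)\to\mathrm{Reg}(A_2)$ be $R$ followed by subtraction of the centroid. It sends $x^4+u_2x^2+u_3x+u_4$ to $x^3-g_2x/3+g_3/27$, where
$$g_2=u_2^2+12u_4,\qquad g_3=72u_2u_4-27u_3^2-2u_2^3.$$
So $R_0$ is a surjective submersion whose fibres are the smooth connected affine cubics $27u_3^2=-8u_2^3+6g_2u_2-g_3$.

Let $\varepsilon$ be a local parameter at the unique puncture of a fibre, and let $p_i$ be the roots of the quartic. As $\varepsilon\to0$, the quartic with roots $\varepsilon p_i$ tends to one with $g_2=g_3=0$ and $u_2\ne0$. That quartic has a triple root and a simple root. So, after renumbering, $p_4-p_i$ has order $-1$ for $i\le3$.

The products $(p_i-p_j)(p_l-p_4)$ with $\{i,j,l\}=\{1,2,3\}$ are differences of roots of the resolvent, so they are locally constant on the fibre. Hence $p_i-p_j$ has order $1$ for $i,j\le3$, and the loop at the puncture is conjugate to $t^2Z^{-1}$.

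It follows that the $y_i-y_j$ have no zeros or poles on the compactified preimage of a fibre in $X$. They are therefore locally constant there. Since $\sum y_i=0$, the map $f$ is constant on the fibres, and it descends holomorphically through $R_0$. This is case (R).

### 3.4. The remaining case

Suppose now that $\lambda(t)$ is not constant, so that $0\le\min\lambda(t)<d/2$.

**Proposition 3.4.** *There is a unique large $T_1$-cluster $K$. It is properly contained in a $\{1,2\}$-class $U\neq\Omega$, and $\delta:=\min_U\lambda(t)>d/2$. Every $H$-orbit in $\Omega\setminus K$ meets both $U$ and $\Omega\setminus U$. Moreover, for $i\in K$,*
$$\lambda_{il}(t)=\begin{cases}\delta,&l\in U\setminus K,\\0,&l\notin U.\end{cases}\tag{3.2}$$

*Proof.* The group $H$ permutes the large $T_1$-clusters. Let $K$ be one of them, and let $\Theta$ be the $H$-orbit of a pair in $K\times(\Omega\setminus K)$. By Lemma 2.6(a) and (3.1),
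$$\langle t\rangle_\Theta=d/2.\tag{3.3}$$
Since $d/2>\min\lambda(t)$, some pair in $\Theta$ lies in a single $t$-block $U$. Replacing $K$ by a translate, we get $K\subsetneq U$ from Lemma 2.5(b). By Lemma 2.6(b), $U$ is a $\{1,2\}$-class. By Lemma 2.6(c), formula (3.2) holds for every large $T_1$-cluster contained in $U$.

Suppose that $K'$ is another large $T_1$-cluster. By Lemma 2.6(a), the elements $a$ and $r^{-1}ar$ preserve $K\times K'$, and $\lambda$ of each vanishes on it. Since $t^2Z^{-1}=(r^{-1}ar)a$, Lemma 2.2 gives $\langle t\rangle_{K\times K'}=d/2>0$. So $K'$ meets $U$, hence lies in $U$, and $\delta=d/2$.

Thus all large $T_1$-clusters lie in $U$, and $\lambda(t)$ takes only the values $0$ and $\delta$ on each $\Theta$ as above. Applying (3.3) to a pair in $K\times(\Omega\setminus U)$ gives $\delta>d/2$, so $K'$ does not exist. Finally, (3.3) now says that $\delta\,|O\cap U|/|O|=d/2$ for every $H$-orbit $O\subset\Omega\setminus K$. ∎

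**Proposition 3.5.** *The large $T_3$-cluster $K_3$ is disjoint from $K$. Moreover, $\theta\in\mathbb Z$ and $d=\delta=1$.*

*Proof.* Conjugation by $\Delta=T_{w_\circ^I}$ exchanges $T_1$ and $T_3$, so $K_3=\Delta K$. Suppose that $K_3=K$. Then the set $\Theta$ of pairs in $K$ is invariant under $H$ and $\Delta$, whence $\langle a\rangle_\Theta=0$. By (3.1), $d/2=\langle t\rangle_\Theta\ge\delta$, a contradiction. So $K\cap K_3=\emptyset$ by Lemma 2.5(b).

By uniqueness, $T_1$, $T_3$ and $Z$ preserve $K$ and $K_3$. Both sets are blocks of $T_1^\alpha T_3^\beta Z^\gamma$ for $\alpha,\beta\ge1$ and $\gamma\ge0$. By Lemma 2.5(a), all the numbers $(\alpha+\beta)\theta+\gamma(d+12\theta)$ are integers. Hence $\theta,d\in\mathbb Z$.

Multiply $f$ by $\mathfrak d^{-\theta}$, so that $\theta=0$. Then $T_1$ and $T_2$ preserve each of their own blocks, so they preserve $U$. By Lemma 3.2, $1/\delta$ is an integer. Since $\delta>d/2\ge1/2$, we get $\delta=d=1$. ∎

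We keep the normalization $\theta=0$. By Lemma 2.5(a), $Z$ acts trivially on $\Omega$. Put
$$t'=T_3^{-1}tT_3,\qquad U'=T_3^{-1}U,\qquad B=U\setminus U',\qquad B'=U'\setminus U.$$
Formula (3.2) also holds for $t'$ and $U'$. The element $T_1$ preserves $U$ and $U'$. The element $r$ exchanges them, because $r^{-1}U=U'$ and $r^2=Z$.

**Proposition 3.6.** *The element $t$ preserves $B$ and $B'$, and $\lambda(T_3)=1/2$ on $B\times B'$.*

*Proof.* Consider the configurations $\{-\varepsilon,0,1,x\}$, translated to have sum zero. Take the base point with $\varepsilon>0$ small and $x>1$. The loop in $\varepsilon$ is $T_1^2$. For fixed $\varepsilon$, we have the following loops in $x$.

- A large circle is $Zt^{-1}$.
- A small circle about $1$ is $T_3^2$.
- A small circle enclosing $-\varepsilon$ and $0$ is $T_3^{\pm1}\tau T_3^{\mp1}$, according to the half-plane through which it is reached.

We take branches on the half-plane that gives $T_3^{-1}\tau T_3=t'T_1^{-2}$, and extend them to its boundary.

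Let $i\in K$, $j\in B$ and $l\in B'$. These points lie in different $T_1$-blocks. By Remark 2.4,
$$c(x)=\lim_{\varepsilon\to0}\frac{y_l-y_i}{y_j-y_i}$$
is an algebraic function on $\mathbb C\setminus\{0,1\}$ omitting $0$, $1$ and $\infty$. Its growth exponent at $\infty$ is $\lambda_{ij}(t)-\lambda_{il}(t)=1$. Its order at $0$ is $\lambda_{il}(t')-\lambda_{ij}(t')=1$. By Lemma 3.3, $c(x)=x$.

The order of $c-1$ at $x=1$ is $2\lambda_{jl}(T_3)-2\lambda_{ij}(T_3)=2\lambda_{jl}(T_3)$. Hence $\lambda_{jl}(T_3)=1/2$.

Continuing $c$ around $\infty$ shows that the function attached to $(ti,tj,tl)$ is also $x$. Its order at $0$ gives $\lambda_{ti,tl}(t')-\lambda_{ti,tj}(t')=1$. So $tl\in U'$ and $tj\notin U'$ by (3.2). Since $tU=U$, we conclude that $tj\in B$ and $tl\in B'$. ∎

*End of the proof of Theorem 3.1.* By Proposition 3.6, the sets $U\cap U'$ and $U\cup U'$ are invariant under $T_1$, $t$ and $r$, and hence under $H$. The statement on orbits in Proposition 3.4 forces $U\cap U'=K$ and $U\cup U'=\Omega$. Thus $\Omega=K\sqcup B\sqcup B'$, with $|B|=|B'|=:b\ge1$.

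By Proposition 3.6, $B\cup B'$ lies in one $T_3$-cluster, so $2b\le k$. It contains $K_3$, so $k=2b$. Therefore $|U|=3b$ and $m=4b$. The function $\lambda(t)$ is non-negative, has mean $1/2$, and is at least $1$ on pairs in $U$. Hence
$$\frac{3b(3b-1)}{4b(4b-1)}\le\frac12,$$
which gives $b=1$.

So $m=4$, and the two-element set $K$ is the only $T_1$-cluster. Since $\lambda(T_1)$ has mean $1/12$, its value on $K$ is $1/2$. Thus $T_1$ transposes the points of $K$ and fixes the others. Likewise $T_3$ transposes the points of $K_3$, and $T_2$ is a transposition satisfying the braid relation with both. This identifies $\Omega$ with $\{1,2,3,4\}$ as required. Lemma 2.3(b) completes case (S). ∎

## 4. Higher rank

We now prove Theorem 1.2. Let $|I|\ge4$ and let $f$ be non-isotrivial, so that $d>0$ by Lemma 2.3(a).

### 4.1. Restriction to parabolic subgroups

**Lemma 4.1.** *Let $J\subsetneq I$ be connected with $|J|\ge2$. Let $S$ be $\Omega$ or a $\mathrm{Br}_J$-invariant $Z_J$-cluster. There is a holomorphic map $f_S$ from $\mathrm{Reg}(M_J)$ to a configuration space whose $\mathrm{Br}_J$-set is the set of children of $S$. Its linking numbers are those of $f$ on pairs in different children.*

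*Proof.* Let $v_1$ be a point of the closed chamber with stabilizer $W_J$, and let $v$ be a regular vector in the reflection representation of $W_J$. For $i\in S$, expand $y_i(v_1+\varepsilon v)$ minus its mean over $S$ as $b_i(v)\varepsilon^\omega+\cdots$, where $\omega=\min_S\mathrm{lk}(Z_J)$. By Remark 2.4, the map $f_S(v)=\{b_i(v):i\in S\}$ has the required properties. ∎

Let $J$ be an edge of the Coxeter graph. Call a $J$-class $U\ne\Omega$ *big* if it is $\mathrm{Br}_J$-invariant and properly contains a large $T_s$-cluster for one, and hence each, $s\in J$. The elements $Z_J$ for edges $J$ are all conjugate. Put $\mu=\min\lambda(Z_J)$.

**Proposition 4.2.** *Either a big class exists, or $M=D_4$ and $\lambda(Z_J)$ is the constant $d/4$ for every edge $J$.*

*Proof.* Fix $s\in I$. If $T_s$ moves some large $T_s$-cluster, let $\Theta$ be the union of the sets $K\times T_sK$ over all large $K$ that it moves. Otherwise, let $\Theta$ be the union of the sets $K\times(\Omega\setminus K)$ over all large $K$. In both cases $\Theta$ is invariant under the centralizer of $T_s$.

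Remove the other mirrors from the mirror of $s$. Loops in a punctured tubular neighbourhood of what remains centralize $T_s$. In the first homology of this neighbourhood, modulo $T_s^2$, the class of $Z$ is the sum of the meridians of the removed hyperplanes.

These hyperplanes correspond to the rank two subsystems containing $e_s$. Exactly $4h-6$ roots are not orthogonal to $e_s$ [Bou, Ch. VI, §1.11], so $h-2$ of the subsystems have type $A_2$. Modulo $T_s^2$, a meridian is represented by an element $g$ as follows.

- In type $A_1\times A_1$, the pair $(T_s,g)$ is conjugate to some $(T_u,T_{u'}^2)$ with $m_{uu'}=2$.
- In type $A_2$, it is conjugate to some $(T_u,Z_J)$, where $J$ is an edge containing $u$.

By Lemma 2.6(a), the mean over $\Theta$ vanishes on $T_s$ and on the meridians of the first kind. So $d$ is the sum of $\langle g\rangle_\Theta$ over the $h-2$ meridians of the second kind.

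Suppose that $\lambda(g)=\mu$ on $\Theta$ for all of these. Then $d=(h-2)\mu$. The mean of $\lambda(Z_J)$ over all pairs is $6d/(|I|h)$ and is at least $\mu$, so $|I|h\le6(h-2)$. In rank at least four this holds only for $D_4$, where it is an equality. Then $\lambda(Z_J)=\mu=d/4$.

Otherwise, after conjugation, a pair of $\Theta$ lies in one $Z_J$-block $U$, for an edge $J$ containing $s$. Then $U$ properly contains a large cluster $K$ and meets $T_sK$, so $T_sU=U$. By Lemma 2.6(b), $\mu=0$. Hence $\lambda(T_s)$ vanishes on pairs in different $Z_J$-blocks. Lemma 2.3(a), applied to $f_\Omega$, shows that both generators of $\mathrm{Br}_J$ act in the same way on these blocks. So $U$ is big. ∎

Consider the second alternative. Subtracting the centroid from $Q$ gives a surjective submersion $\mathrm{Reg}(D_4)\to\mathrm{Reg}(A_3)$. Its fibre over $\{q_1,\dots,q_4\}$ is the connected curve $w^2=\prod(q_i+x)$, where $p_i^2=q_i+x$ and $w=\prod p_i$.

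Put $\varepsilon=x^{-1/2}$ near a puncture. Six of the roots $p_i\pm p_j$, forming a parabolic subsystem of type $A_3$, have order $1$ in $\varepsilon$. The other six have order $-1$. So the loop is conjugate to $Z_L^2Z^{-1}$ with $L$ of type $A_3$.

By Lemma 2.2, $\lambda(Z_L)=2\mu=d/2$, so all linking numbers of this loop vanish. As in §3.3, $f$ descends to $\mathrm{Reg}(A_3)$, and Theorem 3.1 gives the conclusion of Theorem 1.2(b). We may therefore assume that a big class exists.

### 4.2. Moving along the Coxeter graph

**Lemma 4.3.** *Let $1,2,3$ be a path in the Coxeter graph. Let $U$ be a big $\{1,2\}$-class, and let $S$ be the $\{1,2,3\}$-class containing it. Then one of the following holds.*

(R) *$S=U$ is also a big $\{2,3\}$-class, and $T_1$ and $T_3$ have the same large clusters in $S$.*

(S) *$\theta\in\mathbb Z$, and $S$ has four children $B_1,\dots,B_4$ of size $k/2$, on which $T_i$ acts as $(i,i+1)$. The only large $T_i$-cluster in $S$ is $B_i\cup B_{i+1}$, and $\lambda(T_i)=1/2$ on $B_i\times B_{i+1}$. Moreover, $U=B_1\cup B_2\cup B_3$, and $B_2\cup B_3\cup B_4$ is a big $\{2,3\}$-class.*

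*Proof.* The elements $T_1$ and $T_2$ preserve $U$, and hence $S$. The element $T_1T_3^{-1}$ preserves a large $T_1$-cluster $K\subset U$ by Lemma 2.6(a), so it also preserves $S$. Thus $f_S$ is defined.

By Lemma 2.6(c), $K$ is a union of children of $S$. Since $K\ne S$, the map $f_S$ has the same $\theta$ as $f$. Now apply Theorem 3.1 to $f_S$. In case (R), $\lambda(Z_{\{1,2\}})$ and $\lambda(Z_{\{2,3\}})$ equal the positive constant $\frac12\min_S\lambda(Z_{\{1,2,3\}})$ on all pairs in different children. In case (S), all values of $\lambda$ on such pairs are those of the inclusion. The assertions follow, because every large cluster in $S$ is a union of at least two children. ∎

*End of the proof of Theorem 1.2.* Start with a big class $U$ and apply Lemma 4.3 from edge to adjacent edge. If only case (R) occurred, $U$ would be a big class for every edge. Then $U$ would be $\mathrm{Br}(M)$-invariant and $\lambda(T_s)$ would vanish on $U\times(\Omega\setminus U)$. By (2.1) this gives $d=0$. So case (S) occurs, and $\theta\in\mathbb Z$.

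Start again from a path of type (S), and add the vertices of the Coxeter tree one at a time. Lemma 4.3 gives a large $T_s$-cluster $K_s$ for every $s$, such that for adjacent $s,s'$ the union $K_s\cup K_{s'}$ is a big $\{s,s'\}$-class of size $3k/2$. For non-adjacent $s,s'$, the sets $K_s$ and $K_{s'}$ are equal or disjoint by Lemma 2.5(b).

If $K_s=K_{s'}$ with $s\neq s'$, then $s$ and $s'$ have the same neighbours. So they are leaves attached to the same vertex.

A neighbour $s'$ of $s$ divides $K_s$ into two *halves*, $K_s\cap K_{s'}$ and $K_s\setminus K_{s'}$. Since the neighbours of $s$ are pairwise non-adjacent, this division does not depend on $s'$. The halves partition $\Omega_0=\bigcup K_s$.

At a branch vertex, two of the three neighbours contain the same half, so their clusters are equal. These neighbours must then both be leaves. This excludes $E_6$, $E_7$ and $E_8$. In type $D_n$, exactly two leaves have equal clusters, since case (S) occurs. Thus the halves can be numbered $B_1,\dots,B_\nu$ so that the sets $K_s$ are the unions $B_i\cup B_{i+1}$. Here $\nu=n+1$ in type $A_n$ and $\nu=n$ in type $D_n$.

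Every $s$ lies on a path of type (S). So $T_s$ exchanges the two halves of $K_s$, and $\lambda(T_s)=1/2$ between them. The following sets are unions of $T_s$-blocks: $K_s$, the sets $K_s\cup K_{s'}$ with $s'$ adjacent to $s$, and the sets $K_{s'}$ with $s'$ not adjacent to $s$. Taking differences, we see that every half outside $K_s$ is a union of $T_s$-blocks. By Lemma 2.5(a), $T_s$ preserves each such half.

Consequently $\Omega_0$ is $\mathrm{Br}(M)$-invariant, and $\lambda(T_s)$ vanishes on $\Omega_0\times(\Omega\setminus\Omega_0)$. Since $d>0$, formula (2.1) gives $\Omega_0=\Omega$.

The mean of $\lambda(T_s)$ over pairs in different halves is $1/(\nu(\nu-1))$. Suppose that the halves are not singletons. By the ultrametric property, $\lambda(T_s)\ge1/2$ on pairs in $K_s$. So its mean over pairs lying in one half is at least $1/\nu$. Both sets of pairs are $\mathrm{Br}(M)$-invariant, so both means equal $d/\ell(Z)$ by (2.1). This is a contradiction.

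Hence $m=\nu$. Up to a diagram automorphism, $\Omega$ and $\lambda(T_s)$ are those of the inclusion in type $A_n$, and those of $Q$ in type $D_n$. Lemma 2.3(b) completes the proof. ∎

Corollary 1.3 follows from Theorems 1.1 and 1.2(a), together with the reduction from $\mathrm{Conf}_n$ to $\mathrm{Reg}(A_{n-1})$ in §3.1.

## References

[BGL] A. Berenstein, J. Greenstein, J.-R. Li, *Artin monoids, their homomorphisms and twins*, arXiv:2606.26776.

[Bou] N. Bourbaki, *Groupes et algèbres de Lie*, Ch. IV–VI, Hermann, 1968.

[Bri] E. Brieskorn, *Die Fundamentalgruppe des Raumes der regulären Orbits einer endlichen komplexen Spiegelungsgruppe*, Invent. Math. 12 (1971), 57–61.

[CKM] L. Chen, K. Kordek, D. Margalit, *Homomorphisms between braid groups*, arXiv:1910.00712.

[CS] L. Chen, N. Salter, *Holomorphic maps between configuration spaces of Riemann surfaces*, preprint, 2023.

[DDMM] T. Dokchitser, V. Dokchitser, C. Maistret, A. Morgan, *Arithmetic of hyperelliptic curves over local fields*, Math. Ann. 385 (2023).

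[DHMS] R. De Pool, P. Huxford, D. Minahan, J. Schillewaert, *Rigidity of maps between configuration spaces*, arXiv:2607.05826.

[Far] B. Farb, *Rigidity of moduli spaces and algebro-geometric constructions*, preprint, 2023.

[HS] P. Huxford, J. Schillewaert, *Braid groups, elliptic curves, and resolving the quartic*, preprint, 2023.

[Lin] V. Lin, *Configuration spaces of $\mathbb C$ and $\mathbb{CP}^1$: some analytic properties*, preprint, 2004.

[LVV] O. Lehto, K. I. Virtanen, J. Väisälä, *Contributions to the distortion theory of quasiconformal mappings*, Ann. Acad. Sci. Fenn. Ser. A I 273 (1959).

[Mal] A. V. Malyutin, *Twist number of (closed) braids*, St. Petersburg Math. J. 16 (2005).

[SW] H. Short, B. Wiest, *Orderings of mapping class groups after Thurston*, Enseign. Math. 46 (2000).

[Woo] J. W. Wood, *Bundles with totally disconnected structure group*, Comment. Math. Helv. 46 (1971).
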